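# Mirror Symmetry and Finiteness for All Abelian (0,2) Landau-Ginzburg Orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the abelian phase orbifolds of an arbitrary non-degenerate (0,2) Landau-Ginzburg model, with discrete torsion included, form an exactly mirror symmetric set of spectra. The orbifolds correspond to self-dual lattices, and the mirror map is a reflection. It matches the cohomology of the right-moving supercharge state by state at every level. If the flavor anomaly is non-degenerate, only finitely many spectra occur. For the (0,2) descendant of the quintic, every spectrum arises from a quotient by $\mathbb Z_n$ or $\mathbb Z_n\times\mathbb Z_3$. An explicit example shows that the second factor is needed, which disproves a conjecture of Blumenhagen and Flohr.

## 1. Introduction

Mirror symmetry for (0,2) vacua of the heterotic string is understood mainly in special families. The first pairs were descendants of (2,2) models [1], and Blumenhagen and Sethi realized some of them as Landau-Ginzburg orbifolds [2]. Blumenhagen and Flohr [3] then scanned the $\mathbb Z_n$ quotients of the quintic descendant for $n\le 34$ and found an almost mirror symmetric list. For a model without a known (2,2) parent the symmetry was much less visible, and they left the general case open. They also stated without proof that the number of spectra is finite, and conjectured that a single $\mathbb Z_n$ always suffices to obtain a given orbifold.

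Since then a mirror map has been proposed for certain deformations of (2,2) models [4]. Bertolini and Plesser [5] have extended the Greene-Plesser construction [6] to products of minimal models and the solvable (0,2) models of [7]. These results require a (2,2) locus or an exact solution. Even among (2,2) Landau-Ginzburg orbifolds, the lists of spectra are not mirror symmetric once non-invertible potentials are included [8].

In this letter we treat all superpotentials and all orbifolds of [2,3] together. We prove the following.

1. Every orbifold has an explicit mirror, which is another orbifold of the same superpotential.
2. If the flavor anomaly is non-degenerate, the number of spectra is finite. The orbifolds fall into finitely many families, and within a family every spectrum is reached from any member by one cyclic quotient.
3. For the quintic descendant, $\mathbb Z_n$ and $\mathbb Z_n\times\mathbb Z_3$ give all spectra. The $\mathbb Z_n$ quotients alone give a mirror symmetric but incomplete set.

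By the spectrum we mean the full cohomology of the right-moving supercharge, graded by the energy and both $U(1)$ charges. The proofs make no assumption about the infrared fixed point.

Several ingredients have precedents. Kreuzer and Skarke remarked that charge conjugation of the $U(1)$ factor of an $N=2$ theory is always a simple current invariant, although this fails in general for the complete $N=2$ theory [9, footnote 1]. Our mirror map realizes that conjugation as an admissible (0,2) phase orbifold, where no left-moving supersymmetry has to be respected. Related self-dualities of free fields appear in [10]. Neighboring lattices are a known tool for shift orbifolds [11] and rational vertex algebras [12], and discrete torsion was traded for lattice shifts in toroidal models in [13]. Our statement on cyclic quotients is an elementary relative of the theorems on $p$-neighbors in [14].

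Section 2 fixes the framework, section 3 contains the general results, and section 4 deals with the quintic.

## 2. Review of (0,2) Landau-Ginzburg orbifolds

Take $N$ chiral and $M$ Fermi superfields with superpotential $W=\sum_a\Lambda_aF_a(\Phi_i)$. A vector $x=(x_i;x_a)$ in $X=\mathbb Q^{N+M}$ acts by $\Phi_i\to e^{2\pi ix_i}\Phi_i$ and $\Lambda_a\to e^{-2\pi ix_a}\Lambda_a$. The anomaly defines the scalar product

$$x\cdot y=\sum_a x_ay_a-\sum_i x_iy_i. \tag{2.1}$$

Let $I=\mathbb Z^{N+M}$, with basis $e_i,e_a$, and let $\rho=(1,\dots,1)$. The lattice $I$ is self-dual, and $n^2\equiv\rho\cdot n \pmod 2$ for $n\in I$.

To each monomial $\prod\Phi_i^{n_i}$ of $F_a$ attach the vector $e_a+\sum n_ie_i$, and let $U\subset I$ be the lattice these vectors span. The phase symmetries of $W$, and the generators of the continuous ones, form

$$S=\{x:\ x\cdot U\subset\mathbb Z\},\qquad T=\{x:\ x\cdot U=0\}.$$

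The left-moving $U(1)$ is a vector $j\in T$ with all $j_i>0$. We assume throughout that the $F_a$ vanish simultaneously only at the origin, and that

$$j^2=\rho\cdot j=r \tag{2.2}$$

is a positive integer. In a linear $\sigma$-model, (2.2) follows from anomaly cancellation and $r$ is the rank of the bundle.

The states are computed from free fields [15]. For $\theta\in S$ introduce bosonic modes $\phi_i[\epsilon]$ with $\epsilon\in\theta_i+\mathbb Z$, and fermionic modes $c_a[\epsilon]$ with $\epsilon\in\theta_a+\mathbb Z$. Here $c_a$ is conjugate to the fermion in $\Lambda_a$. These modes and the derivatives with respect to them generate a Fock space $\mathcal F(\theta)$. Its vacuum $|\theta\rangle$ is annihilated by $\phi_i[\epsilon]$ for $\epsilon<\theta_i$ and by $\partial/\partial\phi_i[\epsilon]$ for $\epsilon\ge\theta_i$, and likewise for $c_a$.

A state carries a charge vector $\gamma$, an energy $E$ and a fermion number $f$, as listed in Table 1. The derivatives carry the opposite values.

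| | $\gamma$ | $E$ | $f$ |
|---|---|---|---|
| vacuum | $\theta$ | $\frac12\theta\cdot(\theta-\rho)$ | $\rho\cdot\theta$ |
| $\phi_i[\epsilon]$ | $-e_i$ | $\epsilon$ | $0$ |
| $c_a[\epsilon]$ | $e_a$ | $\epsilon$ | $1$ |

**Table 1:** *Gradings of $\mathcal F(\theta)$. The physical charge under $x$ is $x\cdot(\gamma-\rho/2)$.*

With $\phi_i(z)=\sum\phi_i[\epsilon]z^\epsilon$, the supercharge is

$$d=\sum_{a,\epsilon}F_a(\phi(z))\big|_{z^\epsilon}\,\frac{\partial}{\partial c_a[\epsilon]}. \tag{2.3}$$

It preserves $E$ and the class of $\gamma$ modulo $U$, and it lowers $f$ by one. We put

$$s=j\cdot\gamma,\qquad t=s-f,$$

so that $q_L=s-r/2$ and, for a threefold, $q_R=t-3/2$.

The sector twisted by $x$ is $\mathcal F(\{x\})$, where $\{x\}$ is the vector of fractional parts. Thus $\gamma$ determines the sector in which a state lies. For $\gamma\in S$ we denote by $H(\gamma)$ the part of the cohomology of $\mathcal F(\{\gamma\})$ with charge vector in $\gamma+U$.

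An orbifold in the sense of [2,3] is given by charges $q^0=j,q^1,\dots,q^{P-1}\in S$ of orders $h^\mu$ modulo $I$, an integer vector $w$, and a torsion matrix $Q$. Put $R^{\mu\nu}=q^\mu\cdot q^\nu$. Modular invariance and the heterotic conditions require, modulo 2,

$$Q^{\mu\nu}+Q^{\nu\mu}\equiv0,\quad Q^{\mu\mu}\equiv w^\mu\equiv\rho\cdot q^\mu,\quad (Q^{\mu\nu}+R^{\mu\nu})h^\nu\equiv0,\quad Q^{\mu0}\equiv R^{\mu0}. \tag{2.4}$$

In the sector twisted by $\alpha q=\sum\alpha_\mu q^\mu$, the projection of [2,3] keeps the states with

$$\gamma\cdot q^\nu-\tfrac12\sum_\mu\alpha_\mu(R-Q)^{\mu\nu}\in\mathbb Z\qquad\text{for all }\nu. \tag{2.5}$$

Let $h^{s,t}_E$ be the dimension of the surviving cohomology. It is finite, because the only bosonic creation operators of zero energy have $s>0$. We abbreviate $h^{s,t}=h^{s,t}_0$, so that $\chi_y=\sum(-1)^{s-t}h^{s,t}y^s$. The numbers of generations and anti-generations are $h^{1,1}$ and $h^{r-1,1}$. For $r=4$, the number $h^{1,0}$ counts gauginos in the spinor representation of $SO(10)$.

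## 3. General quotients

### 3.1. Orbifolds as self-dual lattices

Call a lattice $\Gamma\subset X$ of full rank *admissible* if

$$\Gamma=\Gamma^*,\qquad \Gamma\supset A:=U+\mathbb Zj+\mathbb Z\rho,\qquad \gamma^2\equiv\rho\cdot\gamma \pmod 2\quad\text{for all }\gamma\in\Gamma. \tag{3.1}$$

**(I)** *The charge vectors surviving (2.5) form an admissible lattice, and every admissible lattice arises in this way. The cohomology of the orbifold is*

$$H_\Gamma=\bigoplus_{\gamma\in\Gamma/U}H(\gamma). \tag{3.2}$$

If $\prod\mathbb Z_{h^\mu}$ does not act faithfully, the sum over sectors may produce several identical copies of (3.2), and we count one of them. The effective twist group is $G=(\Gamma+I)/I$. We name a quotient after $G/\langle j\rangle$, the group divided out in addition to the GSO projection.

To prove (I), write $\gamma(\xi)=\alpha q+n$ for $\xi=(\alpha,n)\in\mathbb Z^P\times I$, and define

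$$B(\xi,\alpha')=n\cdot\alpha'q+\tfrac12\alpha(R+Q)\alpha'.$$

Condition (2.5) says that the character $B(\xi,\cdot):\mathbb Z^P\to\mathbb Q/\mathbb Z$ vanishes. The surviving $\xi$ therefore form a group. Its image $\Gamma$ is a lattice whose points are all covered equally often. From (2.4) we obtain

$$\begin{aligned}\gamma(\xi)\cdot\gamma(\xi')&\equiv B(\xi,\alpha')+B(\xi',\alpha)\pmod 1,\\ \gamma(\xi)^2&\equiv 2B(\xi,\alpha)+\rho\cdot\gamma(\xi)\pmod 2.\end{aligned} \tag{3.3}$$

Hence $\Gamma$ is integral and obeys the parity condition. It contains every $n\in I$ having integer products with all $q^\mu$, in particular $U$ and $\rho$. It contains $j$ because $R^{0\nu}+Q^{0\nu}$ is even.

For self-duality, let $x\in\Gamma^*$. We have just seen that $\Gamma\supset(I+\sum\mathbb Zq^\mu)^*$, so $x=\gamma(\xi')$ for some $\xi'$. Let $D=\{\kappa\in\mathbb Z^P:\kappa q\in I\}$. For $\kappa\in D$ put $\xi_\kappa=(\kappa,-\kappa q)$, so that $\gamma(\xi_\kappa)=0$.

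Since $I$ is self-dual, the $B((0,n),\cdot)$ exhaust the characters of $\mathbb Z^P/D$. So $\alpha$ occurs in a surviving $\xi$ exactly when $B((\alpha,0),\kappa)\equiv0$ for all $\kappa\in D$. By (3.3), these $\alpha$ form the common kernel of the characters $B(\xi_\kappa,\cdot)$. Again by (3.3), $B(\xi',\cdot)$ vanishes on this kernel. Duality of finite abelian groups gives $B(\xi',\cdot)\equiv B(\xi_\kappa,\cdot)$ for some $\kappa$, and then $x=\gamma(\xi'-\xi_\kappa)\in\Gamma$.

Conversely, let $\Gamma$ be admissible. Choose $q^0=j,q^1,\ldots$ *inside* $\Gamma$ so that they generate $G$, and put

$$Q=R,\qquad w^\mu=\rho\cdot q^\mu. \tag{3.4}$$

All entries are integers, and (2.4) holds. The projection now reads $\gamma\cdot q^\nu\in\mathbb Z$, so the surviving lattice contains $\Gamma$. Both lattices are self-dual, so they coincide. This proves (I).

### 3.2. Spectral flow

The only dynamical input we need is the following.

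**(II)** *For $\gamma\in S$ and $v\in T$ there is an isomorphism $H(\gamma)\cong H(\gamma+v)$ under which*

$$E\to E+v\cdot(\gamma-\tfrac12\rho)+\tfrac12v^2,\qquad s\to s+j\cdot v,\qquad t\to t+(j-\rho)\cdot v. \tag{3.5}$$

Relabel the modes by $\phi_i[\epsilon]\to\phi_i[\epsilon+v_i]$ and $c_a[\epsilon]\to c_a[\epsilon+v_a]$. This identifies $\mathcal F(\theta)$ with $\mathcal F(\theta+v)$. It intertwines $d$ because $v\cdot U=0$, and Table 1 gives (3.5). However, the entries of $\theta+v$ need not lie in $[0,1)$. It remains to show that the graded cohomology of $\mathcal F(\theta)$ depends only on $\theta$ modulo $I$.

For a fermion, set $|\theta+e_a\rangle=c_a[\theta_a]|\theta\rangle$. This identifies the two complexes and agrees with Table 1.

For a boson the two Fock spaces are inequivalent. Put $x=\phi_i[\theta_i]$. There is an exact sequence of complexes

$$0\to\mathcal F(\theta)\to\mathcal F(\theta)[x^{-1}]\to\mathcal F(\theta+e_i)\to0, \tag{3.6}$$

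in which $x^{-1}|\theta\rangle$ maps to $|\theta+e_i\rangle$. The maps respect $\gamma$ and $E$.

We show that the middle term has no cohomology. On it, $\phi_i(z)$ can be inverted by a geometric series around $xz^{\theta_i}$, as in the chiral de Rham complex [16]. Indeed, only finitely many of the modes with $\epsilon<\theta_i$ act non-trivially on a given vector, and they act nilpotently. So the inverse maps each vector to a well-defined Laurent series times $z^{-\theta_i}$.

By the Nullstellensatz, $\phi_i^k=\sum_aP_aF_a$ for some $k$ and some polynomials $P_a$. We may take the $P_a$ homogeneous for the grading by $I/U$. The operator $d$ commutes with all $\phi$ modes, and $\{d,c_a(z)\}=F_a(\phi(z))$. Therefore

$$\eta=\phi_i(z)^{-k}\sum_aP_a(\phi(z))\,c_a(z)\Big|_{z^0}$$

satisfies $\{d,\eta\}=1$.

The connecting map of (3.6) is thus an isomorphism from the cohomology of $\mathcal F(\theta+e_i)$ to that of $\mathcal F(\theta)$. It lowers the net number of fermionic excitations by one. Since $\rho\cdot(\theta+e_i)=\rho\cdot\theta-1$, it preserves $f$. This proves (II).

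### 3.3. Mirror symmetry for arbitrary (0,2) models

Write $\sigma_v(x)=x-2(x\cdot v)v/v^2$ for the reflection in $v$.

**(III)** *If $\Gamma$ is admissible, so is $\Gamma^\vee=\sigma_j\Gamma$, and*

$$h^{s,t}_E(\Gamma^\vee)=h^{r-s,\,t}_E(\Gamma)\qquad\text{for all }E,s,t. \tag{3.7}$$

The reflection fixes $U$ and reverses $j$, and by (2.2) it sends $\rho$ to $\rho-2j$. Hence it preserves $A$. For $\gamma\in\Gamma$ we have $\rho\cdot\sigma_j\gamma=\rho\cdot\gamma-2j\cdot\gamma\equiv\gamma^2 \pmod 2$. So $\Gamma^\vee$ is admissible.

Now consider the bijection $\Gamma/U\to\Gamma^\vee/U$ given by

$$\gamma\mapsto\sigma_j\gamma+j=\gamma+\lambda j,\qquad\lambda=1-\frac{2s}{r},$$

and apply (II) with $v=\lambda j$. The energy changes by $\lambda(s-r/2)+\lambda^2r/2=0$. The charge $s$ becomes $s+\lambda r=r-s$, and $t$ is unchanged by (2.2). Summing over $\Gamma/U$ gives (3.7).

Thus $\Gamma\mapsto\Gamma^\vee$ is an involution of the set of orbifolds which reverses $q_L$ and preserves $q_R$ and $E$. In particular it exchanges generations and anti-generations. The charges and torsion of the mirror are read off from (3.4). Its twist group lies in the group generated by $G$ and $2j/r$.

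As an example, take the quintic descendant $V(1,1,1,1,1;5)\to\mathbb P_{1,1,1,1,2,2}[4,4]$ with

$$W=\sum_{i=1}^4\Lambda_i\Phi_i^4+\Lambda_5\Phi_5^2+\Lambda_6\Phi_6^2+\Lambda_7\Phi_5\Phi_6. \tag{3.8}$$

It has $(N_{16},N_{\overline{16}})=(80,0)$, and in [2] the mirror spectrum was obtained from a $\mathbb Z_5^3$ quotient. Our mirror has $G=\langle j/2\rangle$. It is the $\mathbb Z_2$ quotient with $q^1=\frac52j-3e_1-2e_2$ and torsion (3.4), where $e_1,e_2$ belong to $\Phi_1,\Phi_2$. This symmetry reverses the signs of $\Phi_1,\dots,\Phi_4$. It satisfies (2.4), although no $\mathbb Z_2$ solution is reported in [3].

The anti-generations can be seen directly. The vacuum of the sector $\theta=j/2$ has $(E,s,t)=(-\frac12,2,0)$. Polynomials of weighted degree five in the lowest modes, taken modulo the $F_a$, raise this to $(0,3,1)$. There are $40+2\cdot20=80$ of them.

The second model scanned in [3] is $V(1,1,1,1,4;8)\to\mathbb P_{1,1,2,2,3,3}[6,6]$, with quoted spectrum $(75,1)$. Its mirror has twist group $\langle j/2\rangle\cong\mathbb Z_{16}$, a non-split extension of the GSO group $\mathbb Z_8$. By (III), its complete set of orbifolds is exactly mirror symmetric.

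Statement (III) also covers $W=\sum\Lambda_i\partial_iP$ for non-invertible (2,2) potentials $P$. This does not conflict with [8], where all twists respect the left-moving supersymmetry.

### 3.4. Finiteness and cyclic quotients

Let $Y=A^\perp\subset T$ be the space of flavor symmetries having no mixed anomaly with the left and right $U(1)$. In this subsection we assume that (2.1) is non-degenerate on $Y$. This holds whenever it is positive on $T$, as it is for both models scanned in [3]. For the quintic see (4.1) below. For the other model, the bosonic charges $(x_1,x_2,2y,2y,3y,3y)$ have norm $48x_1^2+48x_2^2+160y^2$.

Extend each rational isometry $g\in O(Y)$ by the identity on $A$. If $\Gamma$ is admissible, so is $g\Gamma$. Applying (II) with $v=g\gamma-\gamma\in Y$ leaves $s$ and $t$ unchanged. The energy changes by $\frac12(g\gamma-\frac\rho2)^2-\frac12(\gamma-\frac\rho2)^2=0$. Therefore

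$$h^{s,t}_E(g\Gamma)=h^{s,t}_E(\Gamma), \tag{3.9}$$

although the two twist groups may be very different. The lattice $C=\Gamma\cap\mathbb QA$ is unchanged by $g$, and we call it the *core* of $\Gamma$.

**(IV)** *There are finitely many cores, and finitely many admissible lattices up to $O(Y)$. Hence there are finitely many spectra.*

The inclusions $A\subset C\subset A^*$ leave finitely many cores. The lattice $L=\Gamma\cap Y$ is even, because it is orthogonal to $\rho$. Since $\Gamma$ is self-dual, it is obtained by gluing $C$ and $L$ along an isomorphism $\psi:C^*/C\to L^*/L$. In particular $|\det L|=|\det C|$. There are finitely many integral lattices of given rank and non-zero determinant, and for each of them finitely many $\psi$. An isometry $L\to L'$ matching the gluing maps is an element of $O(Y)$ taking $\Gamma$ to $\Gamma'$. This proves (IV).

If $(\Gamma+\Gamma')/\Gamma'$ is cyclic and generated by $x\in\Gamma$, then $\Gamma=\mathbb Zx+\{\gamma\in\Gamma':\gamma\cdot x\in\mathbb Z\}$. In that case $\Gamma$ is the quotient of the model $\Gamma'$ by the single symmetry $x$. The next statement says that the conjecture of [3] holds among models with a fixed core.

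**(V)** *Let $\Gamma$ and $\Gamma'$ be admissible with the same core. Let $\Pi$ be a finite, possibly empty, set of odd primes $p$, for each of which $L'=\Gamma'\cap Y$ has a vector of norm prime to $p$. Then for some $g\in O(Y)$ the group $(g\Gamma+\Gamma')/\Gamma'$ is cyclic, of order divisible by no prime in $\Pi$.*

We may assume $Y\ne0$, since otherwise $\Gamma=\Gamma'$. A subscript $p$ denotes $p$-adic completion. We use a theorem of Nikulin [17, Corollary 1.9.4 and Theorem 1.9.5]: if two even lattices have the same signature, every isomorphism of their discriminant quadratic forms is induced, at each prime, by an isometry of their completions.

If $a+y\in\Gamma$ with $a\in C^*$ and $y\in L^*$, then $y^2\equiv\rho\cdot a-a^2 \pmod 2$. The same holds for $\Gamma'$. So $\psi'\psi^{-1}$ is an isomorphism of discriminant quadratic forms, and for each $p$ there is $g_p\in O(Y_p)$ with $g_p\Gamma_p=\Gamma'_p$.

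Let $\Sigma$ be a finite set of primes containing $\Pi$, the divisors of $2\det L'$, and all $p$ with $\Gamma_p\neq\Gamma'_p$. For $p\in\Sigma$ with $\det g_p=-1$, multiply $g_p$ on the left by a reflection. If $p\in\Pi$, use the reflection in a vector of $L'$ of norm prime to $p$, which preserves $\Gamma'_p$. By the Cartan-Dieudonné theorem we can now write

$$g_p=\sigma_{v_{1,p}}\cdots\sigma_{v_{2l,p}},\qquad v_{k,p}\in L'_p,\qquad p\in\Sigma.$$

Inserting squares of reflections makes $l$ independent of $p$.

Choose $v_1,\dots,v_{2l}\in L'$ one after another, using the Chinese remainder theorem, so that:

- $v_k$ is $p$-adically close to $v_{k,p}$ for all $p\in\Sigma$;
- no prime outside $\Sigma$ divides both $v_k^2$ and the norm of an earlier vector.

The second requirement can be met because, for $p\notin\Sigma$, the prime is odd and $L'_p$ is unimodular, so that $L'_p$ has a vector of unit norm. Put $g=\sigma_{v_1}\cdots\sigma_{v_{2l}}$.

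For $p\in\Sigma$ we have $g\Gamma_p=g_p\Gamma_p$ once the approximation is close enough, since the stabilizer of a lattice is open. For $p\notin\Sigma$, at most one factor of $g$ fails to preserve $\Gamma_p=\Gamma'_p$. So at every prime $g\Gamma_p$ equals either $\Gamma'_p$ or $\sigma_v\Gamma'_p$ for a single reflection $\sigma_v$, and the first case holds on $\Pi$.

Finally, $\sigma_v\gamma-\gamma$ is always proportional to $v$, so $(\sigma_v\Gamma'_p+\Gamma'_p)/\Gamma'_p$ is cyclic. A finite abelian group with cyclic $p$-parts is cyclic. This proves (V).

## 4. All (0,2) orbifolds of the quintic

We now specialize to (3.8).

**(VI)** *Every orbifold of (3.8) has the spectrum of a quotient by $\mathbb Z_n$ or by $\mathbb Z_n\times\mathbb Z_3$. The spectra of the $\mathbb Z_n$ quotients form a mirror symmetric set, and all of them have $h^{1,0}\le2$. There is a $\mathbb Z_{30}\times\mathbb Z_3$ quotient with $h^{1,0}=4$.*

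### 4.1. Two generators suffice

Label $v\in T$ by its bosonic charges $(x_1,\dots,x_4,y_1,y_2)$. The Fermi charges are then $(4x_1,\dots,4x_4,2y_1,2y_2,y_1+y_2)$. We have $j=\frac15(1,1,1,1,2,2)$, $r=4$, $S=T+I$, and

$$v^2=15\sum x_i^2+4y_1^2+2y_1y_2+4y_2^2,\qquad j\cdot v=\rho\cdot v=3\sum x_i+2(y_1+y_2). \tag{4.1}$$

Each $e_a$ occurs in exactly one generator of $U$, so $U$ is primitive in $I$. Its discriminant group is therefore that of $I\cap T$, namely $\mathbb Z_{15}^5$. By (4.1), $\rho-j$ lies in $\mathbb QU$, and it has order five modulo $U$. With $U_1=U+\mathbb Z(\rho-j)$ we get

$$A=U_1\oplus\mathbb Zj,\qquad A^*/A\cong\mathbb Z_3^5\times\mathbb Z_5^3\times\mathbb Z_4.$$

For a core $C$, the group $K=C/A$ is isotropic in $A^*/A$. It has no 2-part, because $j/2$ violates the parity condition in (3.1). Thus $K=(\Gamma\cap\mathbb QU)/U_1$. An isotropic subspace has at most half the total dimension, so

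$$K\cong\mathbb Z_3^{\,a}\times\mathbb Z_5^{\,b},\qquad a\le2,\quad b\le1. \tag{4.2}$$

Primitivity of $U$ also shows that $(\Gamma\cap\mathbb QU)/U$ embeds in $G$. This has two consequences. The original model $\Gamma_0$, with $G=\langle j\rangle\cong\mathbb Z_5$, has $K=0$. Moreover, every $\mathbb Z_n$ quotient has $a\le1$.

Given $\Gamma$ with core $C$, consider

$$\Gamma'=C+\{\gamma\in\Gamma_0:\ \gamma\cdot C\subset\mathbb Z\}.$$

Its dual consists of the vectors of $C+\Gamma_0$ having integer products with $C$, and these form $\Gamma'$ again. Both summands obey the parity condition. So $\Gamma'$ is admissible, its core is $C$, and $(\Gamma'+\Gamma_0)/\Gamma_0\cong K$.

Let $\Pi$ be the set of primes dividing $|K|$. For $p\in\Pi$, the discriminant group $K^\perp/K$ of $L'$ has $p$-rank at most three, while $L'$ has rank five. So the scalar product of $L'$ does not vanish modulo $p$, and $L'$ has a vector of norm prime to $p$.

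Statement (V) now provides $g$ such that the $p$-part of $(g\Gamma+\Gamma_0)/\Gamma_0$ equals that of $K$ for $p\in\Pi$, and is cyclic for all other $p$. By (4.2) this group is cyclic if $a\le1$, and of the form $\mathbb Z_n\times\mathbb Z_3$ if $a=2$. The group $G/\langle j\rangle$ of $g\Gamma$ is a quotient of it. Together with (3.9), this proves the first claim of (VI).

The reflection $\sigma_j$ fixes $\mathbb QU$, so it does not change $a$. Hence the mirror of a $\mathbb Z_n$ quotient again has the spectrum of a cyclic quotient.

### 4.2. Counting gauginos

We next show that every admissible $\Gamma$ satisfies

$$h^{1,0}(\Gamma)=\#\{v\in\Gamma\cap T:\ v^2=j\cdot v=1\}. \tag{4.3}$$

The complex (2.3) is a tensor product of five blocks, four of type $\Lambda\Phi^4$ and one containing $\Phi_5,\Phi_6$. Its cohomology is the corresponding tensor product. Let $\gamma_T$ be the orthogonal projection of $\gamma$ to $T$, and define

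$$\Delta=E-\tfrac12\gamma_T\cdot(\gamma_T-j).$$

Both $\Delta$ and $t$ are additive over the blocks. By (3.5) and (4.1), both are invariant under spectral flow in each block.

We claim that in each block a cohomology class with $\Delta<\frac25$ has

$$(\Delta,t)\in\left\{(0,0),\ (\tfrac1{15},\tfrac15),\ (\tfrac1{15},\tfrac25),\ (0,\tfrac35)\right\}, \tag{4.4}$$

and that $(0,0)$ occurs only for flows of the untwisted vacuum. Since $S=T+I$, we may first flow the class to the untwisted sector, where $E$ is a non-negative integer.

*The block $\Lambda\Phi^4$.* Put $k=4\gamma_a-\gamma_i$, so that $s=k/5$ and $\Delta=E-k(k-3)/30$. The flow by $x$ shifts $k$ by $15x$, so we may assume that the integer $k$ satisfies $-3\le k\le11$.

If $-3\le k\le6$, then $k(k-3)\le18$, and $\Delta<\frac25$ forces $E=0$. The cohomology at $E=0$ is spanned by $1,\phi,\phi^2,\phi^3$. These give the four pairs (4.4) in order.

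If $7\le k\le11$, flow by $x=-\frac12$ to the sector $\theta=(\frac12;0)$. There $-\frac12\le k\le\frac72$, so $k(k-3)\le\frac74$, and the energies lie in $\frac18+\frac12\mathbb Z_{\ge0}$. Hence $\Delta<\frac25$ forces $E=\frac18$. The only such states are $|\theta\rangle$ and $c[0]|\theta\rangle$, with $(\Delta,t)=(\frac1{15},\frac25)$ and $(\frac1{15},\frac15)$.

*The block containing $\Phi_5,\Phi_6$.* The integral flows form a plane lattice with norm $4y_1^2+2y_1y_2+4y_2^2$. The plane is tiled by acute lattice triangles with squared sides $4,4,6$ and squared circumradius $\frac85$. So we can arrange $(\gamma_T-j/2)^2\le\frac85$. In this block $j^2=\frac85$, and therefore

$$\Delta=E-\tfrac12(\gamma_T-j/2)^2+\tfrac15\ \ge\ E-\tfrac35.$$

Again only $E=0$ matters. There the cohomology is the Koszul homology of $(\phi_5^2,\phi_6^2,\phi_5\phi_6)$, which vanishes for $f\ge2$ because the ideal has three generators and codimension two.

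At $f=0$ a basis is $1,\phi_5,\phi_6$. At $f=1$ the cycles are freely generated by $z_1=\phi_6c_5-\phi_5c_7$ and $z_2=\phi_5c_6-\phi_6c_7$. The boundaries are generated by $\phi_5z_1$, $\phi_6z_2$ and $\phi_6z_1-\phi_5z_2$. This leaves $z_1$, $z_2$ and $\phi_6z_1$.

A class of bidegree $(k_1,k_2)$ has $s=\frac25(k_1+k_2)$ and $\gamma_T^2=\frac1{15}(4k_1^2-2k_1k_2+4k_2^2)$. The resulting values are collected in Table 2, which completes the proof of the claim.

| Class | $1$ | $z_1,\ z_2$ | $\phi_5,\ \phi_6$ | $\phi_6z_1$ |
|---|---|---|---|---|
| Bidegree | $(0,0)$ | $(2,1),\ (1,2)$ | $(1,0),\ (0,1)$ | $(2,2)$ |
| $(\Delta,t)$ | $(0,0)$ | $(\frac1{15},\frac15)$ | $(\frac1{15},\frac25)$ | $(0,\frac35)$ |

**Table 2:** *Cohomology of the last block at zero energy.*

Now take a product of block classes with total $E=0$, $s=1$ and $t=0$. The Cauchy-Schwarz inequality gives $\gamma_T^2\ge\frac14$, so the total $\Delta=\frac12(1-\gamma_T^2)$ is at most $\frac38<\frac25$. By the claim no block has negative $\Delta$. So every block appears in (4.4), and $t=0$ forces each of them to be a flow of the vacuum.

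The class is therefore the flow of the untwisted vacuum by some $v\in\Gamma\cap T$. By (3.5) such a flow has $E=\frac12(v^2-j\cdot v)$, $s=j\cdot v$ and $t=0$. Since $T\cap U=0$, different $v$ belong to different summands of (3.2). This proves (4.3).

### 4.3. A quotient which is not cyclic

Two distinct vectors counted in (4.3) have an integer scalar product of absolute value less than one, so they are orthogonal. Since $j^2=4$, there are at most four of them. If there are three, then $j-v_1-v_2-v_3$ is a fourth. Thus $h^{1,0}\in\{0,1,2,4\}$.

Suppose $h^{1,0}=4$. Then $\Gamma\cap T$ is the orthogonal sum of $\mathbb Z^4$ and a lattice of rank two, so its discriminant group needs at most two generators. This group is also the discriminant group of $\Gamma\cap\mathbb QU$, whose 3-part is $\mathbb Z_3^{5-2a}$. Hence $a=2$. Cyclic quotients have $a\le1$, so all of them satisfy $h^{1,0}\le2$.

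On the other hand, consider the following elements of $T$:

$$v_1=\tfrac1{10}(2,1,-1,0,1,1),\qquad v_2=\tfrac1{15}(1,0,3,-1,4,-1),\qquad v_3=\tfrac1{15}(-1,3,1,2,0,0).$$

From (4.1) one finds $v_\mu\cdot v_\nu=\delta_{\mu\nu}$ and $j\cdot v_\mu=\rho\cdot v_\mu=1$. So the charges $q^0=j$, $q^\mu=v_\mu$ with torsion (3.4) satisfy (2.4). The resulting lattice contains all three $v_\mu$, and therefore $h^{1,0}=4$. This is the number of spinor gauginos in the adjoint of $E_8$.

To identify the group, let $n_0=5j$, $n_1=10v_1$, $n_2=15v_2$ and $n_3=15v_3$. The 2-part of $G$ is $\mathbb Z_2$ and comes from $v_1$. The 3-part is $\mathbb Z_3^2$, because $n_2$ and $n_3$ are independent modulo three. The 5-part is $\mathbb Z_5^2$, because $n_1$ and $n_3$ are independent modulo five while $n_2\equiv2n_3-n_1$ and $n_0\equiv2n_1-2n_3$. Hence

$$G/\langle j\rangle\cong\mathbb Z_{30}\times\mathbb Z_3,$$

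which completes the proof of (VI).

No $\mathbb Z_n$ quotient has the massless spectrum of this model. The conjecture of [3] thus fails for the quintic descendant itself, and neither the range $n\le125$ proposed there nor any larger range gives all orbifolds. The distinguishing invariant is the gaugino content. We do not claim that the bare pair $(h^{1,1},h^{3,1})$ of this model is absent from the cyclic list.

To conclude, exact mirror symmetry of the orbifold spectra holds for every non-degenerate (0,2) Landau-Ginzburg model, whether or not it descends from a (2,2) model. When the flavor anomaly is non-degenerate, the infinitely many quotients give finitely many spectra, and the core is the only obstruction to passing between them by a single $\mathbb Z_n$. We have not enumerated these spectra, and we have not addressed the Yukawa couplings or the geometric phases of the mirror models.
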